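# A necessary and sufficient condition for $H^\infty$ and $L^2$ well-posedness of $p$-evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize $H^\infty$ well-posedness of the Cauchy problem for $p$-evolution equations on the line, for every $p\ge2$ and all smooth bounded complex lower-order coefficients depending on $(t,x)$. The criterion is a logarithmic upper bound on an explicit integral along rays. The problem is well-posed in $L^2$ exactly when this integral is bounded above. No decay or sign condition is assumed. For coefficients that are only continuous in time, we strengthen the necessary condition of Ascanelli, Boiti and Zanghirati.

## 1. Introduction

Let $p\ge 2$, $D=-i\partial$, and
$$P=D_t+a_p(t)D_x^p+\sum_{j=0}^{p-1}a_j(t,x)D_x^j\qquad\text{on }[0,T]\times\mathbb R. \tag{1.1}$$
Here $a_p$ is real, continuous and nowhere zero, and $a_j\in C([0,T];\mathcal B^\infty)$, where $\mathcal B^\infty$ denotes functions bounded together with all their derivatives. We write $\|\cdot\|_\sigma$ for the $H^\sigma$ norm.

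The problem $Pu=f$, $u(0)=g$ is *well-posed in $H^\infty$* if it has exactly one solution $u\in C^1([0,T'];H^\infty)$ for all $T'\in(0,T]$, $g\in H^\infty$ and $f\in C([0,T'];H^\infty)$. It is *well-posed with loss $\mu\ge0$* if in addition
$$\|u(t)\|_0\le C\Big(\|g\|_\mu+\int_0^t\|f(t')\|_\mu\,dt'\Big).$$
Well-posedness in $L^2$ is the case $\mu=0$.

### Known results

* For $p=2$ and time-independent coefficients, Ichinose [8, 9] characterized $H^\infty$ well-posedness by a logarithmic bound on the primitive of $\operatorname{Im}a_1$.

* For general $p$, Ascanelli, Boiti and Zanghirati [6] gave the necessary condition
$$\sup_x\min_{0\le\tau\le t\le T}\int_{-\varrho}^{\varrho}\operatorname{Im}a_{p-1}(t,x+pa_p(\tau)\theta)\,d\theta\le M\log(1+\varrho)+N. \tag{1.2}$$
In [5] they gave sufficient conditions in terms of pointwise decay. See [3] for a 2026 account. Necessary conditions in Gevrey classes involving the other coefficients are proved in [4], assuming pointwise lower bounds on the $\operatorname{Im}a_j$.

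* For $L^2$ well-posedness in both time directions, with time-independent coefficients, characterizations are known for $p\le6$. They are due to Takeuchi and Mizohata for $p=2$ (see [11]), to Tarama and Mizuhara for $p=3,4$ [12, 14, 15], and to Kim for $p=5,6$ [10]. Tarama [15] proved necessary conditions for every $p$.

* Forward problems of KdV type with diffusion and anti-diffusion are treated in [1, 2].

I know of no earlier characterization of $H^\infty$ well-posedness for general lower-order coefficients when $p\ge3$, or of $L^2$ well-posedness when $p\ge7$, even for time-independent coefficients.

### New results

The change of time $t\mapsto\int_0^t|a_p|$ makes $a_p=\pm1$, and the substitution $u\mapsto\overline{u(t,-x)}$ changes the sign of $a_p$. So we may assume $a_p=1$.

For a function $k$, put $B_0=1$ and $B_{j+1}=D_xB_j+kB_j$. There is a unique
$$k(t,x,\xi)=\xi+\sum_{j=0}^{p-1}k_j(t,x)\xi^{-j}\qquad\text{with}\qquad\sum_{j=0}^pa_jB_j=\xi^p+O(\xi^{-1}). \tag{1.3}$$
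Indeed, the coefficient of $\xi^{p-1-j}$ in the sum is $pk_j$ plus a differential polynomial in the $a_i$ and $k_0,\dots,k_{j-1}$. For example,
$$k_0=-\frac{a_{p-1}}p,\qquad k_1=-\frac1p\Big(a_{p-2}-\frac{p-1}{2p}a_{p-1}^2-\frac{p-1}2D_xa_{p-1}\Big).$$

Assume now that $a_j\in\mathcal B^\infty([0,T]\times\mathbb R)$, and let $\kappa=\operatorname{Re}k$. A *ray* is a solution of
$$\dot x=p\xi^{p-1}/\kappa_\xi,\qquad\dot\xi=-\kappa_t/\kappa_\xi .$$
Since $\kappa_\xi=1+O(\xi^{-2})$ and $\dot\xi=O(1)$, rays with large $|\xi|$ exist on all of $[0,T]$. The *gain* of a ray between times $s\le t$ is $-\int_s^t\operatorname{Im}k\;\dot x\,dt'$. For $M\ge0$, consider the following condition.

> $(\mathrm G_M)$ There is $C$ such that, for all $0\le s\le t\le T$ and all rays with $|\xi(s)|$ sufficiently large,
> $$-\int_s^t\operatorname{Im}k\big(t',x(t'),\xi(t')\big)\,\dot x(t')\,dt'\le M\log|\xi(s)|+C .$$

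**Theorem 1.** Let $p\ge2$, $a_p=1$ and $a_j\in\mathcal B^\infty([0,T]\times\mathbb R)$.

1. The Cauchy problem is well-posed in $H^\infty$ if and only if $(\mathrm G_M)$ holds for some $M$.
2. If $(\mathrm G_M)$ holds, then for all $\sigma\in\mathbb R$, $0\le s\le t\le T$ and $u\in C^1([s,t];H^\infty)$,
$$\|u(t)\|_\sigma\le C_\sigma\Big(\|u(s)\|_{\sigma+M}+\int_s^t\|Pu(t')\|_{\sigma+M}\,dt'\Big). \tag{1.4}$$
3. Well-posedness with loss $\mu$ implies $(\mathrm G_{8p\mu})$.

In particular, the problem is well-posed in $L^2$ if and only if $(\mathrm G_0)$ holds.

In the cases usually studied, the criterion can be written without rays.

**Corollary 2.** Under the same assumptions:

(a) The problem is well-posed in $H^\infty$ both forward and backward in time if and only if, for some $M,C$,
$$\Big|\sum_{j=0}^{p-2}\xi^{p-1-j}\int_s^t\operatorname{Im}k_j(t',x+p\xi^{p-1}t')\,dt'\Big|\le M\log|\xi|+C$$
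for all $x\in\mathbb R$, $|\xi|\ge1$ and $s,t\in[0,T]$.

(b) For time-independent coefficients, the condition in (a) is equivalent to
$$\Big|\int_x^y\operatorname{Im}k_j\Big|\le C(1+|x-y|)^{j/(p-1)}\log(2+|x-y|),\qquad 0\le j\le p-2 .$$

(c) For time-independent coefficients, the forward problem is well-posed in $H^\infty$ if and only if, for some $M,C$,
$$-\sum_{j=0}^{p-2}\xi^{-j}\int_x^{x+\theta\xi^{p-1}}\operatorname{Im}k_j\le M\log|\xi|+C\qquad(x\in\mathbb R,\ |\xi|\ge1,\ 0\le\theta\le1).$$

All three statements hold for $L^2$ when the logarithms are omitted.

The $L^2$ form of (b) extends the characterizations of [10, 11, 12, 14, 15] to all orders.

For example, $D_t+D_x^3+(1+i)\cos x\,D_x^2$ satisfies (1.2) with $M=0$. But $\operatorname{Im}k_1$ has mean $1/9$, so the condition in (c) fails as $\xi\to-\infty$, and the problem is ill-posed in $H^\infty$.

Theorem 1 uses smoothness in $t$. Under the regularity assumed in [6], we prove the following necessary condition.

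**Theorem 3.** Let $P$ be as in (1.1), with coefficients only continuous in $t$. If the problem is well-posed in $H^\infty$, then for all bounded intervals $I\subset[0,T]$ and $J\subset\mathbb R$,
$$\frac1{|I|}\int_I\int_J\operatorname{Im}a_{p-1}\,dx\,dt\le C\log\big(2+|J|+|I|^{-1}\big).$$
If $a_{p-1}$ is Hölder continuous in $t$, uniformly in $x$, then $\max_t\int_J\operatorname{Im}a_{p-1}(t,x)\,dx\le C\log(2+|J|)$. For even $p$, both bounds hold with absolute values.

Condition (1.2) follows by taking $I=[0,T]$ and $\tau=0$, since a minimum is at most an average. The argument in [6] uses only $f=0$. We use the inhomogeneous problem in order to start solutions at positive times.

### Method

We use Gaussian beams (cf. [13]), with $x$ as the evolution variable. Phases built from the $k_j$, and a successive improvement of necessary conditions, occur in [10, 15].

The main difficulty is that $(\mathrm G_M)$ is one-sided. It allows very strong damping, which cannot be conjugated away. We show that an upper bound on the gain of neighbouring rays keeps a beam coherent until it has been damped to a negligible size (Lemma 5). We then stop the beam. The stopped beams are summed without further loss by a Plancherel inequality for complex phases (Lemma 7).

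## 2. Rays

In Sections 2–7 we assume the hypotheses of Theorem 1 and extend the coefficients to $\mathcal B^\infty(\mathbb R^2)$. The parameter $\lambda$ is large and
$$\Lambda=\lambda^{p-1}.$$
Constants are independent of $\lambda$, of the ray, and of the width $\ell$ introduced below. They depend on the coefficients only through bounds on their derivatives and the constants in the stated hypotheses.

For even $p$, the substitution $u\mapsto u(t,-x)$ replaces $k$ by $-k(t,-x,-\xi)$. For odd $p$, the substitution $u\mapsto\bar u$ replaces $k$ by $-\overline{k(t,x,-\xi)}$. Both keep $a_p=1$, exchange positive and negative frequencies, and preserve gains. It therefore suffices to work with positive frequencies $\xi\asymp\lambda$.

Regard $k$ also as a function of $(t,x,E)$, where $E=\xi^p$. A ray is a graph $t=\tau(x)$, $\xi=\eta(x)$. With $E(x)=\eta(x)^p$, its equations and its gain are
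$$\tau'=\kappa_E,\qquad E'=-\kappa_t,\qquad G(y,x)=-\int_y^x\operatorname{Im}k\,dx' .$$
A *segment* is a ray restricted to an interval in $x$, and its *length* is the length of that interval. It is *admissible* if $0\le\tau\le T$ on it. Admissible segments have length $O(\Lambda)$, and we follow rays only over such distances.

The function $k-\xi$ stays bounded under any number of the derivatives $\partial_t,\partial_x,\lambda^p\partial_E$. This gives the following facts.

**(R1)** We have $\tau'\asymp1/\Lambda$. For $m\ge1$, $\partial_x^m\tau$ and $\partial_x^m\eta$ are $O(1/\Lambda)$, and $\partial_x^mE=O(1)$.

**(R2)** For $1\le L\le\Lambda$, put $\mathbf v=(\Lambda\tau/L,\,E/\lambda^p)$. Then $\mathbf v'=L^{-1}V(x,\mathbf v)$, where $V$ and its $\mathbf v$-derivatives are bounded. Hence, over distances $O(L)$, the flow and its inverse have bounded derivatives of every positive order in the initial value of $\mathbf v$. The corresponding derivatives of $G(y,x)$ are $O(|x-y|)$.

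**(R3)** If $\tau(y)=s$ and $\eta(y)=\xi$, then
$$\eta(x)=\xi+O(1),\qquad\tau(x)=s+\frac{x-y}{p\xi^{p-1}}+O(\lambda^{-p}|x-y|).$$
The errors keep their size under any number of the derivatives $\partial_s$ and $\lambda\partial_\xi$. This follows by integrating the ray equations and using (R2) with $L=\Lambda$.

**(R4)** For $|\epsilon|\le1/2$, replace these initial data by $s-\epsilon(s-T/2)$ and $(1-\epsilon)^{-1/(p-1)}\xi$. By (R3), the new ray satisfies
$$\tau_\epsilon(x)-T/2=(1-\epsilon)\big(\tau(x)-T/2\big)+O(|\epsilon|/\lambda).$$

To the ray with $\tau(y_0)=s$ and $\eta(y_0)=\xi$ we attach the phase
$$\Psi(t,x)=\int_{y_0}^x(k-E\tau')\,dx'-E(x)\big(t-\tau(x)\big).$$
With $k$ and $\kappa_t$ evaluated on the ray,
$$|e^{i\Psi}|=e^{G(y_0,x)},\qquad\partial_t\Psi=-E,\qquad\partial_x\Psi=k+\kappa_t\,(t-\tau). \tag{2.1}$$
Thus, for bounded $s$ and $t$,
$$\partial_t\Psi=-\xi^p+O(\Lambda),\qquad\partial_x\Psi=\xi+O(1), \tag{2.2}$$
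and these errors keep their size under $\partial_x$ and $\lambda\partial_\xi$.

## 3. Beams

Choose a width $\ell$ and define $\delta,L,h$ by
$$1\le\ell\le\Lambda^{1/2}\lambda^{-1/4},\qquad\delta=\ell/\Lambda,\qquad L=\ell^2\lambda^{1/2},\qquad h=\ell\lambda^{1/8}.$$
Then $L\le\Lambda$ and $\delta\ell\le\lambda^{-1/2}$. Along a ray, put
$$z=\frac{t-\tau(x)}\delta,\qquad\alpha(x)=-\delta\int_{y_0}^x\operatorname{Im}k_t\,dx',\qquad\beta(x)=\frac1\delta\int_{y_0}^x\operatorname{Im}k_E\,dx'.$$
For $m\ge1$ we have
$$|\partial_x^m\alpha|+|\partial_x^m\beta|\le C_m\lambda^{-1/2}/\ell . \tag{3.1}$$
In particular, $\alpha$ and $\beta$ vary by $O(\lambda^{-3/8})$ over distances $O(h)$.

**Lemma 4.** Let $\mathcal I\ni y_0$ be an interval of length $O(L)$ on which $\alpha,\beta=O(1)$. For every $N$ there is a smooth function $w$ on $\mathbb R\times\mathcal I$ such that, for large $\lambda$:

1. $|w|+\ell|\partial_x^mw|\le C_me^{-z^2/4}$ for $m\ge1$.
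2. $|w|$ is bounded below by a positive constant when $z$ lies in a fixed bounded set.
3. $|\partial_x^m(e^{-i\Psi}P(e^{i\Psi}w))|\le C_m\lambda^{-N}e^{-z^2/4}$ for $m\ge0$.
4. For $|x-y_0|=O(h)$, $w$ depends smoothly on the initial frequency $\xi$, and $|(\lambda\partial_\xi)^n\partial_x^mw|\le C_{m,n}\lambda^{n/8}$.

*Proof.* **Step 1: division of $P$.** Let $X=t-\tau(x)$ and $Y=-D_t-E(x)$. Write $\mathcal O(\rho)$ for a polynomial of bounded degree in the operators $X/\delta$ and $\delta Y$ whose coefficients are functions of $x$ that are $O(\rho)$ together with all their derivatives. We have $[X,Y]=-i$, $[\partial_x,X]=-\tau'$ and $[\partial_x,Y]=-E'$. Therefore
$$\mathcal O(\rho)\mathcal O(\rho')=\mathcal O(\rho\rho'),\qquad[D_x,\mathcal O(\rho)]=\mathcal O(\rho).$$

Say that $b$ has order $m$ if it is a finite sum $c\xi^m+\sum_{j<m}b_j(t,x)\xi^j$ with $c$ constant and $b_j\in\mathcal B^\infty$. Define
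$$b^\flat=b+b_tX+b_EY,$$
with coefficients evaluated on the ray. Since $b_t=O(\lambda^{m-1})$ and $b_E=O(\lambda^{m-p})$, we have $b_tX+b_EY=\mathcal O(\lambda^{m-1}/\ell)$. Put $\varepsilon=(\lambda\ell)^{-2}$. For $b,\tilde b$ of orders $m,\tilde m$,
$$b^\flat\tilde b^\flat=(b\tilde b)^\flat+\mathcal O(\lambda^{m+\tilde m}\varepsilon),\qquad[D_x,b^\flat]=(D_xb)^\flat+\mathcal O(\lambda^m\varepsilon). \tag{3.2}$$
The first formula is immediate. For the second,
$$[\partial_x,b^\flat]-(b_x)^\flat=(b_{tt}\tau'+b_{tE}E')X+(b_{tE}\tau'+b_{EE}E')Y=\mathcal O(\lambda^{m-p}\delta+\lambda^{m-2p}/\delta),$$
and both terms in the last bound are at most $\lambda^m\varepsilon$.

Set $Z=D_x-k^\flat$. Each $D_x^j$ is uniquely a polynomial in $Z$ whose coefficients, written on the left, are differential operators in $t$. Its constant term $\Pi_j$ satisfies $\Pi_0=1$ and $\Pi_{j+1}=[D_x,\Pi_j]+\Pi_jk^\flat$. By (3.2) and induction,
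$$\Pi_j=B_j^\flat+\mathcal O(\lambda^j\varepsilon).$$

Let $\tilde a_j$ be the Taylor polynomial of $a_j$ in $t$ at $\tau(x)$, of a large degree $n_0$. Let $\tilde P$ be the operator with these coefficients. For $j\le p-1$,
$$\tilde a_jB_j^\flat-(a_jB_j)^\flat=\mathcal O(\delta\lambda^{j-1}/\ell+\delta^2\lambda^j)=\mathcal O(\lambda^{-1/2}).$$
Also $D_t=-(\xi^p)^\flat$. By (1.3), the constant term $R$ of $\tilde P$ is therefore $\mathcal O(\lambda^p\varepsilon+\lambda^{-1/2})$. Note that $\lambda^p\varepsilon=\lambda^{-1/2}\Lambda/L$.

With the constant $\xi_0=\eta(y_0)$, we have $D_x=\xi_0+Z+\mathcal O(1)$ and $[Z,\mathcal O(\rho)]=\mathcal O(\rho)$. Expanding the powers of $D_x$ gives
$$\tilde P=R+p\xi_0^{p-1}Z+\sum_{m=1}^pQ_mZ^m,\qquad R=\mathcal O(\lambda^{-1/2}\Lambda/L),\quad Q_m=\mathcal O(\Lambda/\lambda). \tag{3.3}$$

**Step 2: the equation $Zu=0$.** Let $\omega(x)=\int_{y_0}^x\alpha\beta'\,dx'$ and $\zeta=z-i\beta$. For a polynomial $q(x,\zeta)$ in $\zeta$, set
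$$\mathcal Uq=e^{i\Psi}e^{\alpha z-i\omega}e^{-\zeta^2/2}q(x,\zeta).$$
In the coordinates $(x,z)$, (2.1) gives
$$e^{-i\Psi}\,\delta Y\,e^{i\Psi}=i\partial_z,\qquad e^{-i\Psi}Ze^{i\Psi}=-i(\partial_x-\alpha'z+i\beta'\partial_z).$$
Hence
$$Z\,\mathcal Uq=\mathcal U(D_xq),\qquad\tfrac X\delta\,\mathcal Uq=\mathcal U\big((\zeta+i\beta)q\big),\qquad\delta Y\,\mathcal Uq=\mathcal U\big(i(\partial_\zeta-\zeta+\alpha)q\big),$$
where $D_xq$ is taken at fixed $\zeta$. The functions $\alpha,\beta$ and their derivatives are bounded. So an operator $\mathcal O(\rho)$ acts on $q$ as a polynomial in $\zeta,\partial_\zeta$ whose coefficients are $O(\rho)$ with all derivatives.

**Step 3: corrections.** Put $q_0=1$ and solve
$$p\xi_0^{p-1}D_xq_{n+1}=-Rq_n-\sum_mQ_mD_x^mq_n,\qquad q_{n+1}|_{x=y_0}=0 .$$
Since $|\mathcal I|=O(L)$, (3.3) and induction give, coefficientwise,
$$q_n=O(\lambda^{-n/2}),\qquad\partial_x^mq_n=O(\lambda^{-n/2}/L)\quad(m\ge1).$$
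Let $q=\sum_{n\le n_0}q_n$ and $w=e^{-i\Psi}\mathcal Uq$. All $x$-derivatives of $z,\alpha,\beta,\omega$ of positive order are $O(1/\ell)$, and $q=1+O(\lambda^{-1/2})$. This proves properties 1 and 2.

The sum telescopes: $\tilde P\,\mathcal Uq=-p\xi_0^{p-1}\mathcal U(D_xq_{n_0+1})$. Moreover, $a_j-\tilde a_j$ and its $x$-derivatives are $O((\delta\langle z\rangle)^{n_0+1})$, and $\delta\le\lambda^{-1/2}$. This proves property 3 if $n_0$ is large.

By (R3), the bounds (3.1) and (3.3) persist under $\lambda\partial_\xi$. For $|x-y_0|=O(h)$, it follows that $\alpha,\beta,\omega$ and the coefficients of $q$ stay bounded under $\lambda\partial_\xi$ and $\partial_x$. There, $(\lambda\partial_\xi)^nz=O(h/\ell)=O(\lambda^{1/8})$ for $n\ge1$. This proves property 4. ∎

The next lemma verifies the hypothesis on $\alpha,\beta$. It rests on the principle behind Glaeser's inequality: a function with controlled second derivatives has a small gradient wherever it is close to an upper bound.

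**Lemma 5.** Fix $A>0$. Consider an admissible segment over $[y,x_1]$, of length $O(L)$, with initial frequency $\xi\asymp\lambda$ and gain at least $-A\log\lambda$. Suppose that every admissible segment over a subinterval of $[y,x_1]$, with initial frequency within $\lambda^{3/4}$ of $\xi$, has gain at most $A\log\lambda$. Then, for large $\lambda$, $\alpha$ and $\beta$ vary by at most $1$ on $[y,x_1]$.

*Proof.* By additivity, every subsegment of the given segment has gain at least $-3A\log\lambda$. By (3.1), it suffices to work on $[y',x_1']=[y+C_1h,\,x_1-C_1h]$, where $C_1$ is a large constant.

Use the coordinates of (R2), and let $\mathbf v_0$ be the value of $\mathbf v$ at $y'$. Move this initial value by at most $h/L$. Times then change by $O(h/\Lambda)$ and frequencies by $O(\lambda h/L)=O(\lambda^{5/8})$. If $C_1$ is large, the perturbed segments over $[y',x]$, $x\le x_1'$, are admissible. Their gains $g_x(\mathbf v)$ satisfy
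$$g_x\le A\log\lambda,\qquad g_x(\mathbf v_0)\ge-3A\log\lambda,\qquad|\nabla^2g_x|\le CL .$$
Since $L(h/L)^2=\lambda^{-1/4}$, Taylor's formula in the direction of the gradient gives
$$|\nabla g_x(\mathbf v_0)|\le C(L/h)\log\lambda .$$

Let $\mathcal J(x)$ be the transposed Jacobian matrix of the flow. Then $\nabla_{\mathbf v}\operatorname{Im}k=-\mathcal J^{-1}\partial_x\nabla g_x$ along the ray. By (R2), $\mathcal J^{-1}=O(1)$ and $(\mathcal J^{-1})'=O(1/L)$. Integration by parts yields
$$\Big|\int_{y'}^x\nabla_{\mathbf v}\operatorname{Im}k\,dx'\Big|\le C(L/h)\log\lambda .$$
Finally, $\nabla_{\mathbf v}=((L/\Lambda)\partial_t,\ \lambda^p\partial_E)$. So $\alpha$ varies by $O(\lambda^{-1/8}\log\lambda)$ and $\beta$ by $O(\lambda^{-5/8}\log\lambda)$ on $[y',x_1']$. ∎

## 4. Necessity

Suppose the problem is well-posed in $H^\infty$. The open mapping theorem gives $\sigma_0\ge0$ such that
$$\|u(t)\|_0\le C\Big(\|u(0)\|_{\sigma_0}+\sup_{[0,t]}\|Pu\|_{\sigma_0}\Big).$$
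To restrict the supremum to $[0,t]$, extend $Pu$ constantly beyond $t$ and use uniqueness on $[0,t]$.

Apply this estimate to $u$ multiplied by a cutoff in time that increases from $0$ to $1$ on $[s,s+1/\Lambda]$. For $s\ge0$, $s+1/\Lambda\le t\le T$ and $u\in C^1([s,t];H^\infty)$, we get
$$\|u(t)\|_0\le C\lambda^{\mu-\sigma_0}\sup_{[s,s+1/\Lambda]}\|u\|_{\sigma_0}+C\sup_{[s,t]}\|Pu\|_{\sigma_0}, \tag{4.1}$$
with $\mu=\sigma_0+p-1$. If the problem is well-posed with loss $\mu$, the same cutoff gives (4.1) with $\sigma_0=\mu$. Neither argument uses smoothness in $t$.

We show that (4.1) implies $(\mathrm G_{8p\mu})$. This proves part 3 of Theorem 1 and the necessity in part 1.

Let $K_n\ge0$ be the supremum of the gains of admissible segments of length at most $2^n$ whose initial frequency satisfies
$$|\xi-\lambda|\le\lambda/2-2n\lambda^{3/4}.$$
We need only $2^n=O(\Lambda)$, so these windows all contain $\lambda$. Let $j(n)$ be the least integer $j\ge0$ with $2^n\le\lambda^{2^{j-1}}$. Then $2^{j(n)+1}<8p$. It suffices to prove, for some $C_*$ and all large $\lambda$, that
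$$K_n\le(2^{j(n)+1}-1)(\mu\log\lambda+C_*). \tag{4.2}$$

This is clear for $n=0$. Assume it for all smaller indices, and put $A=16p\mu+2$. Take $\lambda$ so large that $8pC_*\le\log\lambda$. The constants below depend on $A$ but not on $C_*$.

Consider a segment over $[y,x_1]$ that occurs in the definition of $K_n$, with gain $G\ge0$. Splitting segments into halves shows that the upper bound required in Lemma 5 holds, because $2K_{n-1}\le A\log\lambda$. We use beams with base point $y_0=y$.

**Case $j(n)=0$.** Take $\ell=1$, so that $L=\lambda^{1/2}$. Put $s=\tau(y)$ and $t=\tau(x_1)$. If $t-s<1/\Lambda$, then $G=O(1)$.

Otherwise, apply Lemma 4 on $[y-h,x_1+h]$, where $\alpha,\beta$ are bounded by (3.1). Let $u$ be $e^{i\Psi}w$, cut off smoothly within distance $1$ of the ends of this interval.

At times in $[s,t]$ and at distance $r$ from $[y,x_1]$, we have $|z|\ge cr$ and $G(y,x)\le A\log\lambda+Cr$. Hence $\|Pu\|_{\sigma_0}\le1$ if $N$ is large. At times in $[s,s+1/\Lambda]$, we have $|G(y,x)|\le C|x-y|\le C\langle z\rangle$, so $\|u\|_{\sigma_0}\le C\lambda^{\sigma_0}$. Finally, $\|u(t)\|_0\ge ce^G$. Thus (4.1) gives $G\le\mu\log\lambda+C$.

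**Case $j(n)\ge1$.** Choose $\ell$ so that $L=\min(2^n,\Lambda)$, and choose $m$ with $4h\le2^m<8h$. Since $h=L^{1/2}\lambda^{-1/8}$, we have $2^m\le2^{n/2}$. Thus $m<n$ and $j(m)\le j(n)-1$. If $x_1-y\le4h$, then $G\le K_m$.

Otherwise, Lemmas 5 and 4 give a beam on $[y,x_1]$. Cut it off within distance $1$ of the ends to obtain $u$. Put $s=\tau(y+h)$ and $t=\tau(x_1-h)$.

At times in $[s,t]$, the cutoff varies only where $|z|\ge c\lambda^{1/8}$. Also $e^{G(y,x)}\le\lambda^A$ throughout. So again $\|Pu\|_{\sigma_0}\le1$ if $N$ is large.

On $[y,y+2h]$ we have $G(y,x)\le K_m$. Outside this interval, $|z|\ge c\lambda^{1/8}$ at times in $[s,s+1/\Lambda]$. On $[x_1-2h,x_1]$ we have $G(y,x)\ge G-K_m$. Therefore
$$\sup_{[s,s+1/\Lambda]}\|u\|_{\sigma_0}\le C\lambda^{\sigma_0}\ell^{1/2}e^{K_m},\qquad\|u(t)\|_0\ge c\,\ell^{1/2}e^{G-K_m}.$$
Now (4.1) gives $G\le\mu\log\lambda+2K_m+C$.

In both cases (4.2) follows, provided $C_*$ exceeds the constants $C$. ∎

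## 5. A parametrix

Assume $(\mathrm G_M)$. From now on $\ell=\Lambda^{1/2}\lambda^{-1/4}$, so that $L=\Lambda$ and $h=\Lambda^{1/2}\lambda^{-1/8}$.

Beams extend slightly beyond the time interval, so we first extend the bound on the gain.

**Lemma 6.** Fix $C_0$. Every segment of frequency $\asymp\lambda$ whose times lie within $C_0h/\Lambda$ of $[0,T]$ has gain at most $M\log\lambda+C$.

*Proof.* First consider a segment whose times lie within $O(\Lambda^{-1/2})$ of $[0,T]$. Its pieces outside $[0,T]$, of which there are at most two, have length $O(\Lambda^{1/2})$. Shifting the initial time of such a piece by $O(\Lambda^{-1/2})$ makes it admissible and, by (R2), changes its gain by $O(1)$. So the whole segment has gain at most $3M\log\lambda+C$.

Now take a segment as in the statement, and let $g(\epsilon)$ be the gain of its deformation (R4). For $\epsilon_1=C_1h/\Lambda$ with $C_1$ large, the deformed segment is admissible. For $\epsilon_0=-\Lambda^{-1/2}$, the previous paragraph applies. Since $|g''|\le C\Lambda$,
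$$g(0)\le(1-\theta)g(\epsilon_1)+\theta g(\epsilon_0)+C,\qquad\theta=\frac{\epsilon_1}{\epsilon_1-\epsilon_0}=O(\lambda^{-1/8}).$$
Hence $g(0)\le(1+2\theta)M\log\lambda+C\le M\log\lambda+C'$. ∎

**Lemma 7.** Let $J$ be an interval with $|J|\le\Lambda$. Let $\Phi(x,\eta)$ be smooth and complex-valued on $\bar J\times[\lambda/8,8\lambda]$. Suppose that, for one choice of sign,
$$|(\lambda\partial_\eta)^n(\partial_x\Phi\mp\eta)|\le C_n\qquad(n\ge1).$$
Put $m_J(\eta)=\sup_{x\in J}|e^{i\Phi(x,\eta)}|$. If $|f(x,\eta)|+|J|\,|\partial_xf(x,\eta)|\le F(\eta)$, with $F$ supported in $[\lambda/4,4\lambda]$, then
$$\Big\|\int e^{i\Phi(x,\eta)}f(x,\eta)\,d\eta\Big\|_{L^2(J)}\le C\|m_JF\|_{L^2}.$$

*Proof.* The cosine coefficients of $f(\cdot,\eta)$ on $J$ satisfy $\sum_n(1+n^2)|f_n(\eta)|^2\le CF(\eta)^2$. By Cauchy–Schwarz, it suffices to treat $f$ independent of $x$.

Fix $\varphi\in C_c^\infty(1/6,6)$ equal to $1$ on $[1/4,4]$. Let $\mathcal N(J)$ be the norm, from $L^2$ to $L^2(J)$, of
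$$\mathcal Tf=\int e^{i\Phi}\varphi(\eta/\lambda)\,m_J(\eta)^{-1}f(\eta)\,d\eta .$$
We must show $\mathcal N(J)\le C$. Subtracting a function of $\eta$ from $\Phi$ does not change $\mathcal N(J)$. So assume $\Phi(x_0,\cdot)=0$ for some $x_0\in J$.

Let $\rho=\max(1,|J|)$. Then $(\lambda\partial_\eta)^n\operatorname{Im}\Phi=O(\rho)$ for $n\ge1$, and $\log m_J$ has Lipschitz constant $O(\rho/\lambda)$. Mollify $\log m_J$ at scale $c\lambda/\rho$. This gives $\tilde m\asymp m_J$ with $(\lambda\partial_\eta)^n\log\tilde m=O(\rho^n)$ for $n\ge1$. Replace $m_J$ by $\tilde m$ in $\mathcal T$, which changes its norm by a bounded factor.

The amplitude $\varphi e^{-\operatorname{Im}\Phi}/\tilde m$ is now $O(\rho^n)$ after applying $(\lambda\partial_\eta)^n$. Integration by parts with the phase $\operatorname{Re}(\Phi(x,\eta)-\Phi(x',\eta))$ bounds the kernel of $\mathcal T\mathcal T^*$ by
$$C_n\lambda\,(1+\lambda|x-x'|/\rho)^{-n}.$$
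If $|J|\le1$, Schur's test finishes the proof.

Otherwise, split $J$ into $\lceil\lambda^{1/2}\rceil$ equal intervals $J'$. The kernel is $O(\lambda^{-\infty})$ between intervals that are neither equal nor adjacent. Since $m_{J'}\le m_J$, we have $\|1_{J'}\mathcal T\|\le C\mathcal N(J')$. Hence
$$\mathcal N(J)\le C\max_{J'}\mathcal N(J')+C.$$
After at most $2p$ repetitions, all intervals have length at most $1$. ∎

Fix $\psi\in C_c^\infty(1/2,2)$, and $\tilde\psi\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/3,3]$.

**Proposition 8.** For every $n\in\mathbb N$ and all large $\lambda$, there are operators $S_\lambda(t,s)$, $0\le s\le t\le T$, such that $S_\lambda(\cdot,s)g\in C^1([s,T];H^\infty)$ for $g\in L^2$, and
$$\|PS_\lambda(t,s)\|_{L^2\to H^n}+\|(1-\tilde\psi(D/\lambda))S_\lambda(t,s)\|_{L^2\to H^n}\le C\lambda^{-n}, \tag{5.1}$$
$$\|S_\lambda(s,s)-\psi(D/\lambda)\|_{L^2\to L^2}\le C\lambda^{-1/2}, \tag{5.2}$$
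$$\|S_\lambda(t,s)\|_{L^2\to L^2}\le C\lambda^M. \tag{5.3}$$

*Proof.* **Step 1: construction.** Fix $s$, and take $N$ large in terms of $n,M,p$. For $\nu\in\mathbb Z$, put $y_\nu=\nu\ell$ and $I_\nu=(y_\nu-\ell,y_\nu]$. For $\xi\in[\lambda/2,2\lambda]$, take the ray with $\tau(y_\nu)=s$ and $\eta(y_\nu)=\xi$, with base point $y_\nu$. Let $x_*$ be the first $x\ge y_\nu+h$ at which
$$G(y_\nu,x)\le-N\log\lambda\qquad\text{or}\qquad\tau(x)\ge T+h/\Lambda .$$
It is lower semicontinuous, hence measurable, in $\xi$, and $x_*-y_\nu=O(\Lambda)$.

We claim that $\alpha,\beta$ are bounded on $[y_\nu-3\ell,x_*+\ell]$. Put $x_1=\min(x_*,\tau^{-1}(T))$, so that $x_*-x_1=O(h)$. If $x_1\le y_\nu+h$, the claim follows from (3.1). Otherwise $G(y_\nu,x_1)\ge-N\log\lambda$, so Lemma 5 applies on $[y_\nu,x_1]$, and (3.1) covers the rest.

Lemma 4 now provides $w$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define
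$$u_{\nu,\xi}=\chi\big((x-x_*)/\ell\big)\,e^{i\Psi}w,$$
$$K(t,x,y)=\frac1{2\pi}\int\psi(\xi/\lambda)\,\frac{u_{\nu,\xi}(t,x)}{u_{\nu,\xi}(s,y)}\,d\xi\qquad(y\in I_\nu,\ x\ge y-2).$$
Here $|w(s,y)|\ge c$, because $z$ is bounded at $(s,y)$. Let $S_\lambda(t,s)$ have the kernel $\chi(y-x-1)K(t,x,y)$. This kernel is smooth in $(t,x)$ and is supported in $|x-y|\le C\Lambda$.

The phase $\Theta=\Psi(t,x)-\Psi(s,y)$ satisfies, by Lemma 6,
$$|e^{i\Theta}|=e^{G(y,x)}\le C\lambda^M\qquad(y-2\le x\le x_*+2\ell). \tag{5.4}$$

**Step 2: localization.** Put $d=\Lambda(t-s)$ and, with $C_2$ large,
$$\Omega=\{d/C_2\le x-y\le C_2d\}\cup\{|x-y|+d\le\lambda^{-3/4}\}.$$
We claim that $K$ and its $x$-derivatives are $O(\lambda^{-\infty})$ outside $\Omega$.

Suppose first that $x\ge y_\nu+h$. Then $\Lambda(\tau(x)-s)\asymp x-y\ge h$. Outside $\Omega$, this gives $|z|\ge c\lambda^{1/8}$, and the claim follows from the Gaussian decay and (5.4).

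Suppose next that $x<y_\nu+h$. Then the cutoff at $x_*$ equals $1$. Put $\Delta=|x-y|+d$. By (2.2),
$$\Theta=\xi(x-y)-\xi^p(t-s)+O(\Delta),$$
and the error keeps its size under $\lambda\partial_\xi$. Outside $\Omega$, we therefore have $|\lambda\partial_\xi\Theta|\ge c\lambda\Delta\ge c\lambda^{1/4}$, while all higher $\lambda\partial_\xi$-derivatives are $O(\lambda\Delta)$. By property 4 of Lemma 4, each integration by parts in $\xi$ gains a factor $\lambda^{-1/8}$. Together with (5.4), this proves the claim.

**Step 3: proof of (5.1) and (5.2).** Applying $P$ to the kernel produces three kinds of terms.

* Terms in which $\chi(y-x-1)$ is differentiated are supported outside $\Omega$.
* The residual of the beam is controlled by property 3 of Lemma 4 and (5.4).
* Terms in which the cutoff at $x_*$ is differentiated are supported in $[x_*,x_*+\ell]$. There, either $|z|\ge\lambda^{1/8}$ for all $t\le T$, or Lemma 6 gives
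$$G(y,x)=G(y,y_\nu)+G(y_\nu,x_*)+G(x_*,x)\le(2M-N)\log\lambda+C.$$

So the $m$-th $x$-derivative of the kernel of $PS_\lambda$ is $O(\lambda^{m+p+1+2M-N})$. Schur's test gives the first bound in (5.1).

For fixed $\xi$, the integrand of the kernel is $e^{i\xi x}$ times a function whose $x$-derivatives of all orders are $O(\lambda^M)$, by (2.2) and (5.4). That function is the kernel of an operator $L^2\to H^m$ of norm $O(\lambda^M\Lambda)$, for every $m$. For $m\ge n$, the operator $(1-\tilde\psi(D/\lambda))e^{i\xi x}$ maps $H^m$ to $H^n$ with norm $O(\lambda^{n-m})$. Taking $m$ large gives the second bound in (5.1).

At $t=s$, we have $\Omega=\{|x-y|\le\lambda^{-3/4}\}$. On this set, the quotient of beams is $e^{i\xi(x-y)}(1+O(|x-y|))$. So the kernel differs from that of $\psi(D/\lambda)$ by $O(\lambda|x-y|)$. Both kernels contribute $O(\lambda^{-\infty})$ outside $\Omega$. Schur's test gives (5.2).

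**Step 4: proof of (5.3).** Fix $t$. Divide all the $I_\nu$ into equal blocks of length comparable to $\min(\ell,1+d)$ and at most $c(1+d)$, with $c$ small. Write $J\sim J'$ if $J\times J'$ meets $\Omega$. On such a product, $x-y\ge-1$, so $\chi(y-x-1)=1$. By Step 2, it suffices to bound the operator given on each block $J$ by
$$\tilde Sg(x)=\sum_{J':\,J\sim J'}\int\psi(\xi/\lambda)\,u_{\nu,\xi}(t,x)\,g_{J'}(\xi)\,d\xi,\qquad g_{J'}(\xi)=\int_{J'}\frac{g(y)\,dy}{u_{\nu,\xi}(s,y)},$$
where $\nu$ is determined by $J'\subset I_\nu$.

*The input side.* For $\xi\in[\lambda/2,2\lambda]$, set
$$F_{J'}(\xi)=|g_{J'}(\xi)|\Big/\sup_{y\in J'}e^{-G(y_\nu,y)},$$
and set $F_{J'}=0$ elsewhere. Apply the dual of Lemma 7, with phase $-\Psi(s,y)$ and amplitude $1/w(s,y)$. This gives
$$\|F_{J'}\|_{L^2}\le C\|g\|_{L^2(J')}. \tag{5.5}$$

*The output side.* Let $x_J$ be the midpoint of $J$. For the ray labelled $(\nu,\xi)$, write $\eta=\eta(x_J)$ and $z_J=(t-\tau(x_J))/\delta$. By (R3), $\partial\eta/\partial\xi=1+O(1/\lambda)$, so we may use $\eta$ as the integration variable. Introduce the phase
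$$\Phi(x,\eta)=\int_{x_J}^xk(t,x',\eta)\,dx',$$
which does not depend on $\nu$ and satisfies the hypothesis of Lemma 7.

By (2.1) and (R1), on $J$ we have
$$|\partial_x(\Psi-\Phi)|\le C\big(|t-\tau(x)|+|\eta(x)-\eta(x_J)|\big)\le C\delta\langle z_J\rangle .$$
Since $\delta|J|\le1$ and $z=z_J+O(1)$, it follows that
$$u_{\nu,\xi}(t,x)=e^{i\Phi(x,\eta)}e^{i\Psi(t,x_J)}\tilde w(x),\qquad|\tilde w|+|J|\,|\partial_x\tilde w|\le Ce^{-z_J^2/5}.$$
Unless $u_{\nu,\xi}$ vanishes identically on $J$, (5.4) also gives
$$m_J(\eta)\,|e^{i\Psi(t,x_J)}|\,\sup_{y\in J'}e^{-G(y_\nu,y)}\le e^{C\langle z_J\rangle}\sup_{J\times J'}e^{G(y,x)}\le C\lambda^Me^{C\langle z_J\rangle}.$$
Lemma 7, applied to the whole sum over $J'$, now yields
$$\|\tilde Sg\|_{L^2(J)}^2\le C\lambda^{2M}\int\Big(\sum_{J':\,J\sim J'}e^{-z_J^2/6}F_{J'}(\xi)\Big)^2d\eta . \tag{5.6}$$
In each summand, $\xi$ and $z_J$ are determined by $\nu$ and $\eta$.

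*Summation.* We claim that
$$\sum_{J':\,J\sim J'}e^{-z_J^2/6}\le C\ \text{ for fixed }(J,\eta),\qquad\sum_{J:\,J\sim J'}e^{-z_J^2/6}\le C\ \text{ for fixed }(J',\xi). \tag{5.7}$$
If $1+d\le\ell$, both sums have a bounded number of terms.

Otherwise the blocks have length $\asymp\ell$. Along a fixed ray, $z_J$ then decreases by at least a fixed amount from one block to the next. This gives the second bound.

For the first bound, each $I_\nu$ contains a bounded number of blocks. Take two rays, with indices $\nu$ and $\tilde\nu$, that have the same frequency at $x_J$. By (R2), their times at $y_\nu$ differ by at most $C\delta|z_J-\tilde z_J|$. By (R1), these times differ by at least $c|y_\nu-y_{\tilde\nu}|/\Lambda=c\delta|\nu-\tilde\nu|$. Thus $|z_J-\tilde z_J|\ge c|\nu-\tilde\nu|$, which proves (5.7).

Apply Cauchy–Schwarz in (5.6), using the first bound in (5.7). Change variables back to $\xi$ and sum over $J$, using the second bound. By (5.5),
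$$\|\tilde Sg\|_0^2\le C\lambda^{2M}\sum_{J'}\|F_{J'}\|_{L^2}^2\le C\lambda^{2M}\|g\|_0^2 .$$
This proves (5.3). ∎

## 6. Sufficiency

**Summing the parametrices.** Fix $\sigma$ and take $n>|\sigma|+M+1$. Choose a dyadic partition of unity
$$1=\psi_0(\xi)+\sum_\pm\sum_{\lambda\ge\lambda_0}\psi(\pm\xi/\lambda).$$
Proposition 8 and the symmetries in Section 2 give operators $S_\lambda^\pm$ for both signs of the frequency. Put
$$S(t,s)=\psi_0(D)+\sum_{\pm,\lambda}S^\pm_\lambda(t,s)\,\tilde\psi(\pm D/\lambda).$$
Take $\lambda_0$ large. By (5.1)–(5.3) and Littlewood–Paley orthogonality,
$$\begin{gathered}\|S(t,s)\|_{H^{\sigma+M}\to H^\sigma}\le C,\qquad\|PS(t,s)\|_{H^{\sigma+M}\to H^{\sigma+M}}\le C,\\ \|S(s,s)-I\|_{H^{\sigma+M}\to H^{\sigma+M}}\le\tfrac12 .\end{gathered} \tag{6.1}$$

**Coefficients with compact support in $x$.** In this case the problem is well-posed without loss in every $H^\sigma$, with constants that may depend on the support. We recall the standard argument (cf. [5, 7]).

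Let $\langle\xi\rangle_H=(H^2+\xi^2)^{1/2}$, and let $\Gamma$ be the operator with symbol
$$\langle\xi\rangle_H^\sigma\exp\big(-A(\xi/\langle\xi\rangle_H)^{p-1}\arctan x\big).$$
For $H$ large in terms of $A$ and $\sigma$, $\Gamma$ has a pseudodifferential inverse. The symbolic calculus gives
$$\Gamma P\Gamma^{-1}=D_t+D_x^p+\langle x\rangle^{-1}c(t,x,D)\langle x\rangle^{-1},$$
where $c\in S^{p-1}_{1,0}$ has principal part $-ipA|\xi|^{p-1}+\langle x\rangle^2a_{p-1}\xi^{p-1}$. For large $A$, Gårding's inequality gives $\operatorname{Im}(c(t,x,D)v,v)\le C\|v\|_0^2$. This yields the forward energy estimate, and the backward estimate for the adjoint. Existence and uniqueness follow by duality.

Let $U(t,s)$ be the resulting propagator. Duhamel's formula gives
$$U(t,s)S(s,s)=S(t,s)-i\int_s^tU(t,t')\,PS(t',s)\,dt' .$$
By (6.1), $S(s,s)$ is invertible on $H^{\sigma+M}$. So the bounded function $b(s)=\|U(t,s)\|_{H^{\sigma+M}\to H^\sigma}$ satisfies $b(s)\le C+C\int_s^tb$. Gronwall's inequality proves (1.4). The constant comes only from (6.1), so it does not depend on the support.

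**General coefficients.** Multiply $a_0,\dots,a_{p-1}$ by a cutoff equal to $1$ on $[-R,R]$ and supported in $[-R-1,R+1]$, with derivatives bounded uniformly in $R$. Call the resulting operator $P_R$.

A ray of $P_R$ is monotone in $x$, and its frequency changes by $O(1)$. It is a ray of $P$ in $|x|\le R$, it gains $O(1)$ in the two transition zones, and it gains nothing elsewhere. Hence $P_R$ satisfies $(\mathrm G_M)$, and therefore (1.4), uniformly in $R$.

If $u\in C^1([s,t];H^\infty)$, then $P_Ru\to Pu$ in $C([s,t];H^\infty)$. This proves (1.4) for $P$, and with it uniqueness.

Given $f$ and $g$, the solutions of $P_Ru_R=f$, $u_R(0)=g$ are bounded in $C^1([0,T'];H^\sigma)$ for every $\sigma$. A weak-$*$ limit of a subsequence is Lipschitz in time with values in every $H^\sigma$, and it solves $Pu=f$, $u(0)=g$. By the equation, it belongs to $C^1([0,T'];H^\infty)$. This completes the proof of Theorem 1. ∎

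## 7. Proof of Corollary 2

The term $k_{p-1}\xi^{1-p}$ contributes $O(1)$ to every gain. Bounded frequencies only affect the constant $C$.

**(a)** The substitution $u\mapsto\overline{u(T-t,-x)}$ reverses time and replaces $k$ by $\overline{k(T-t,-x,\xi)}$. It reverses rays and changes the sign of their gains. By Theorem 1, well-posedness in both directions is therefore equivalent to $|G|\le M\log\lambda+C$ on admissible segments, with $M=0$ in the $L^2$ case.

It remains to show that this bound holds for rays if and only if it holds for the straight lines $\tau'=1/(p\xi^{p-1})$, $E'=0$. Let $\phi^1_x,\phi^2_x$ be these two flows, in either order, started at $y$ and written in the coordinates $\mathbf v=(\tau,E/\lambda^p)$. Let $g^i_x(\mathbf v)$ be the integral of $-\operatorname{Im}k$ over $[y,x]$ along the flow $\phi^i$. Both flows satisfy (R1)–(R4).

Assume the bound for $\phi^1$, and let $\mathbf v_0$ define an admissible segment of $\phi^2$ over $[y,x_1]$. The two vector fields differ by $O(\lambda^{-p})$. Hence the curve $\mathbf v(x)=(\phi^1_x)^{-1}\phi^2_x(\mathbf v_0)$ has length $O(1/\lambda)$.

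By (R4) with $\epsilon=\lambda^{-1/2}$, a ball of radius $C\lambda^{-1/2}$ about $\mathbf v_0$ contains a ball of radius $c\lambda^{-1/2}$ of data that are admissible for $\phi^1$. On the larger ball, $g^1_x$ differs by $O(1)$ in $C^1$ from its Taylor polynomial of degree $2p$, by (R2). That polynomial is $O(\log\lambda)$ on the smaller ball. Equivalence of norms on polynomials gives $|\nabla g^1_x|\le C\lambda^{1/2}\log\lambda$ on the larger ball.

By the chain rule,
$$g^2_{x_1}(\mathbf v_0)=g^1_{x_1}(\mathbf v(x_1))-\int_y^{x_1}\nabla g^1_x(\mathbf v(x))\cdot\mathbf v'(x)\,dx .$$
By (R4) with $\epsilon=C/\lambda$, the point $\mathbf v(x_1)$ is within $O(1/\lambda)$ of data admissible for $\phi^1$. The gradient bound now gives $|g^2_{x_1}(\mathbf v_0)|\le M\log\lambda+C$. This proves (a), after renaming $M$.

**(b)** For time-independent coefficients, the condition in (a) bounds $|\sum_j\xi^{-j}\int_x^y\operatorname{Im}k_j|$ whenever $|x-y|\le pT|\xi|^{p-1}$. It clearly follows from the inequalities in (b). For the converse, take
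$$\xi=n\big(1+|x-y|/(pT)\big)^{1/(p-1)},\qquad n=1,\dots,p-1,$$
and invert the Vandermonde matrix $(n^{-j})$.

**(c)** Here $\xi$ is constant along rays and $\dot x/\xi^{p-1}\asymp1$. Each admissible segment splits into a bounded number of intervals of the kind in (c), and conversely. Apply Theorem 1. ∎

## 8. Proof of Theorem 3

The reduction to $a_p=1$ preserves $\iint\operatorname{Im}a_{p-1}\,dx\,dt$ and changes $|I|$ by a bounded factor. So assume $a_p=1$. Estimate (4.1) is available.

Put $\epsilon=1/(2p+2)$. We claim that, for large $\lambda$,
$$g(\rho):=\int_0^\rho\operatorname{Im}a_{p-1}(s+\theta/\Lambda,\,x_0+p\theta)\,d\theta\le(\mu+1)\log\lambda \tag{8.1}$$
whenever $x_0\in\mathbb R$, $0\le\rho\le\lambda^\epsilon$ and $0\le s\le T-\rho/\Lambda$.

Suppose not. Decrease $\rho$ to the first value at which equality holds. Then $\rho\ge1$, since $g'$ is bounded. In the variables $\theta=\Lambda(t-s)$ and $y=x-p\theta$,
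$$e^{-i(\lambda x-\lambda^pt)}\,P\,e^{i(\lambda x-\lambda^pt)}=\Lambda\,(D_\theta+a_{p-1}+\lambda^{-1}B).$$
Here $B$ is a differential operator in $y$ of order at most $p$, whose coefficients are bounded together with all their $y$-derivatives.

Let $\phi(\theta,y)=-i\int_0^\theta a_{p-1}\,d\theta'$, and fix a nonzero $\chi_0\in C_c^\infty$. Define
$$v_0=\chi_0(\lambda^\epsilon(y-x_0)),\qquad D_\theta v_{n+1}=-\lambda^{-1}e^{-\phi}B(e^\phi v_n),\qquad v_{n+1}|_{\theta=0}=0 .$$
All $y$-derivatives of $\phi$ are $O(\lambda^\epsilon)$. So each step gains a factor $\lambda^{-1+(p+1)\epsilon}=\lambda^{-1/2}$, and $\partial_y^mv_n=O(\lambda^{m\epsilon-n/2})$. On the support of $v_0$, we have $\operatorname{Re}\phi=g(\theta)+O(1)$.

Put $u=e^{i(\lambda x-\lambda^pt)+\phi}\sum_{n\le n_0}v_n$, with $n_0$ large. Then $\|Pu\|_{\sigma_0}\le\lambda^{-1}$ on $[s,s+\rho/\Lambda]$, and
$$\sup_{[s,s+1/\Lambda]}\|u\|_{\sigma_0}\le C\lambda^{\sigma_0-\epsilon/2},\qquad\|u(s+\rho/\Lambda)\|_0\ge c\lambda^{\mu+1-\epsilon/2}.$$
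This contradicts (4.1) for large $\lambda$, and proves (8.1).

Now let $I=[t_0,t_1]$ and $J=[x_0,x_0+p\rho]$. Take $\lambda=C(2+|J|+|I|^{-1})^{2p+2}$, with $C$ large. Then $\rho\le\lambda^\epsilon$ and $(\rho+\rho^2)/\Lambda\le|I|$. Integrating (8.1) over $s\in[t_0,t_1-\rho/\Lambda]$ gives
$$\frac1p\int_I\int_J\operatorname{Im}a_{p-1}\,dx\,dt\le(\mu+1)|I|\log\lambda+C\rho^2/\Lambda\le C|I|\log\lambda .$$
This is the first assertion.

If $a_{p-1}$ has Hölder exponent $\vartheta$ in time, choose $I\ni t$ with $|I|=\min(T,(1+|J|)^{-1/\vartheta})$. The average then differs from $\int_J\operatorname{Im}a_{p-1}(t,x)\,dx$ by $O(1)$, which gives the second assertion.

For even $p$, the reflection $x\mapsto-x$ changes the sign of $a_{p-1}$ and gives the lower bounds. ∎

## References

1. T. Akhunov, *A sharp condition for the well-posedness of the linear KdV-type equation*, arXiv:1209.1658.
2. D. M. Ambrose, J. D. Wright, *Dispersion vs. anti-diffusion: well-posedness in variable coefficient and quasilinear equations of KdV-type*, arXiv:1205.2710.
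3. A. Arias Junior, A. Ascanelli, *Degenerate 3-evolution equations in Gevrey classes*, arXiv:2605.16576.
4. A. Arias Junior, A. Ascanelli, M. Cappiello, *On the Cauchy problem for $p$-evolution equations with variable coefficients: a necessary condition for Gevrey well-posedness*, J. Differential Equations 405 (2024), 220–246.
5. A. Ascanelli, C. Boiti, L. Zanghirati, *Well-posedness of the Cauchy problem for $p$-evolution equations*, J. Differential Equations 253 (2012), 2765–2795.
6. A. Ascanelli, C. Boiti, L. Zanghirati, *A necessary condition for $H^\infty$ well-posedness of $p$-evolution equations*, Adv. Differential Equations 21 (2016), 1165–1196; arXiv:1406.6183.
7. S. Doi, *On the Cauchy problem for Schrödinger type equations and the regularity of solutions*, J. Math. Kyoto Univ. 34 (1994), 319–328.
8. W. Ichinose, *Some remarks on the Cauchy problem for Schrödinger type equations*, Osaka J. Math. 21 (1984), 565–581.
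9. W. Ichinose, *Sufficient condition on $H^\infty$ well posedness for Schrödinger type equations*, Comm. Partial Differential Equations 9 (1984), 33–48.
10. T. Kim, *Strict condition for the $L^2$-wellposedness of fifth and sixth order dispersive equations*, arXiv:2410.15104.
11. S. Mizohata, *On the Cauchy Problem*, Academic Press, 1985.
12. R. Mizuhara, *The initial value problem for third and fourth order dispersive equations in one space dimension*, Funkcial. Ekvac. 49 (2006), 1–38.
13. J. Ralston, *Gaussian beams and the propagation of singularities*, MAA Studies in Mathematics 23 (1982), 206–248.
14. S. Tarama, *Remarks on $L^2$-wellposed Cauchy problem for some dispersive equations*, J. Math. Kyoto Univ. 37 (1997), 757–765.
15. S. Tarama, *$L^2$-well-posed Cauchy problem for fourth-order dispersive equations on the line*, Electron. J. Differential Equations 2011, No. 168, 1–11.
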